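# A short proof of the stochastic Euler–Poincaré theorem with advected quantities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Cruzeiro and Ratiu characterized the critical points of a stochastic action on a Lie group by a dissipative stochastic Euler–Poincaré equation. We give a one-page proof. A single linear equation yields both the advection equation and all the variations. The first variation is then an ordinary integral, and the theorem reduces to the completeness of the cosines. The proof dispenses with several hypotheses of the original. It also gives the applications to compressible Navier–Stokes flow and magnetohydrodynamics (MHD).

## 1. Previous results and what is new

Holm, Marsden and Ratiu [HMR] proved the deterministic Euler–Poincaré theorem with advected quantities. Arnaudon, Chen and Cruzeiro [ACC] treated group-valued semimartingales with deterministic drift, using the deformations recalled below. Chen, Cruzeiro and Ratiu added advected quantities, random drifts, a stochastic force, and a viscous force depending on *contraction matrices*. This is their main theorem [CCR, Theorem 3.5]; we use the numbering of the arXiv version.

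I know of no proof of that theorem other than theirs. The related principles in [H, ST, S2] concern different actions, without contraction matrices. Stochastic and rough versions of the fundamental lemma of the calculus of variations appear in [SC, S1] and [CHLN, Lemma B.4].

The proof in [CCR] first derives the advection equation. Separately, it differentiates the deformation inside the group by commuting covariant derivatives of a torsion-free connection. It then varies each argument of the action, differentiates under the Itô integral, and integrates by parts against the momentum, which must be a semimartingale for this purpose. Finally it appeals to the arbitrariness of the adapted direction.

The proof below makes three changes.

1. **There is no differentiation in the group.** The velocity, the advected quantity and the noise vectors form one vector in one representation. The linear equation that gives advection also gives the variation of this vector. The covariant-derivative argument disappears.
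2. **The stochastic force is never differentiated.** The stochastic term vanishes on the undeformed path, so we just divide it by $\varepsilon$. ([CCR] uses this vanishing only after differentiating.)
3. **The momentum is never differentiated.** Following du Bois-Reymond [dBR], we integrate the force instead. The first variation becomes a Lebesgue integral, so no stochastic fundamental lemma is needed.

These devices are classical. What is new is the resulting proof and its weaker hypotheses:

- The connection may have torsion.
- The drift need not be a semimartingale.
- The derivative $\partial_u l$ may be random and need not be differentiable in time.
- The stochastic force need only be continuous.

The proof also shows that countably many deterministic directions suffice to test criticality.

Section 2 states the theorem, and Section 3 is the whole proof. Section 4 deduces the variants in [CCR] and justifies our conventions. Section 5 treats the fluid equations.

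## 2. The theorem

Time runs over $[0,T]$, and the filtration satisfies the usual conditions. We write $\circ d$ for Stratonovich differentials and $[\![\cdot,\cdot]\!]$ for covariation.

Let $G$ be a finite-dimensional Lie group with Lie algebra $\mathfrak g$, and let $U$ be a finite-dimensional representation. A dot denotes a linear action of $G$ or $\mathfrak g$, such as the dual action on $U^*$ or the adjoint action on $\mathfrak g$. Set
$$\langle \operatorname{ad}^*_\eta\mu,\xi\rangle=\langle\mu,[\eta,\xi]\rangle,\qquad \langle a\diamond\alpha,\xi\rangle=-\langle\xi\cdot\alpha,a\rangle .$$
Fix a left-invariant connection, that is, a bilinear map $\nabla:\mathfrak g\times\mathfrak g\to\mathfrak g$.

### Paths and action

A *framed path* is a $G$-valued semimartingale together with a chosen expression
$$g^{-1}\circ dg=\sum_i w_i\circ dM^i+\eta\,dt,$$
where the $M^i$ are continuous local martingales. Its *velocity* is $\eta$, its *martingale part* is $\sum_i\int w_i\,dM^i$, and its *contraction matrix* is
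$$C_{ik}=\nabla_{w_i}w_k\,\frac{d[\![M^i,M^k]\!]}{dt}+\delta_{ik}\frac{d[\![w_i,M^i]\!]}{dt}.\tag{1}$$

Let $u$ be a continuous adapted $\mathfrak g$-valued process. The three *reference paths* solve
$$(g^j)^{-1}\circ dg^j=\sum_{i=1}^{m_j}H^j_i\circ dM^{j,i}+u\,dt,\qquad g^j(0)=e,\qquad j=1,2,3,$$
with constant $H^j_i\in\mathfrak g$. For $j=1,2$ we assume, as (1) requires, that $d[\![M^{j,i},M^{j,k}]\!]=c^j_{ik}\,dt$. Fix $a_0\in U^*$ and put
$$\alpha=(g^3)^{-1}\cdot a_0,\qquad C^j_{ik}=c^j_{ik}\nabla_{H^j_i}H^j_k,\qquad x=(u,\alpha,C^1,C^2),\qquad \beta=\sum_i\int_0^\cdot H^1_i\,dM^{1,i}.$$

Any other three framed paths give data $(\tilde x,\tilde\beta)$ in the same way. The velocity and martingale part come from the first path, the contraction matrices from the first two, and the advected quantity from the third. Their action [CCR, (3.2)] is
$$S(\tilde x,\tilde\beta)=\int_0^T L(t,\tilde x)\,dt+\int_0^T\big\langle q(t,\tilde u,\tilde\alpha),\,d(\tilde\beta-\beta)\big\rangle,\tag{2}$$
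where
$$L(t,x)=l(t,u,\alpha)+p(C^1,C^2,u).$$
The Lagrangian $l$ may be random and is adapted. We assume that $l,\partial_ul,\partial_\alpha l$ are continuous in $(t,u,\alpha)$, that $p$ is continuously differentiable, and that $q$ is continuous with values in $\mathfrak g^*$.

### Variations

A *direction* is an adapted $\mathfrak g$-valued process $v$ with continuously differentiable paths and $v(0)=v(T)=0$. For $\varepsilon\ge0$ let
$$h_\varepsilon^{-1}\dot h_\varepsilon=\varepsilon\dot v,\qquad h_\varepsilon(0)=e.$$
The *deformation* in direction $v$ consists of the paths $g^jh_\varepsilon$, framed by $h_\varepsilon^{-1}\cdot H^j_i$ and $M^{j,i}$.

A *constrained variation* in direction $v$ is any family $(x_\varepsilon,\beta_\varepsilon)$ starting at $(x,\beta)$ whose derivative at $\varepsilon=0$ is
$$u'=\dot v+[u,v],\qquad \alpha'=-v\cdot\alpha,\qquad (C^j)'=-B^j(v),\qquad \beta'=\sum_i\int_0^\cdot[H^1_i,v]\,dM^{1,i},\tag{3}$$
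where
$$B^j(\xi)_{ik}=c^j_{ik}\big(\nabla_{[\xi,H^j_i]}H^j_k+\nabla_{H^j_i}[\xi,H^j_k]\big).$$
For either kind of family, $\delta S$ denotes the derivative of the action at $\varepsilon=0$.

Along the reference paths define
$$\mu=\partial_ul+\partial_up,\qquad \langle K,\xi\rangle=-\sum_{j=1}^2\langle\partial_{C^j}p,B^j(\xi)\rangle,\qquad f=\operatorname{ad}^*_u\mu+\partial_\alpha l\diamond\alpha+K .$$

### Conventions

We make explicit three points that [CCR] leaves implicit.

**Limits.** The processes $u_\varepsilon,\alpha_\varepsilon$ are continuous and adapted, and the $\beta_\varepsilon$ are continuous semimartingales starting at $0$. The difference quotients of $u_\varepsilon$, $\alpha_\varepsilon$ and $C^j_\varepsilon/(1+|c^j|)$ converge uniformly in $t$, almost surely. Those of $\beta_\varepsilon$ converge in the semimartingale topology, and those of $S$ converge in probability. Section 4.3 treats almost sure derivatives of $S$.

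**Lebesgue integrals.** As in [CCR], we take it that, almost surely:

> **(R)** $\mu$ and $f$ are integrable on $[0,T]$, and along the families considered the $dt$-integral in (2) may be differentiated at $\varepsilon=0$ under the integral sign.

This is automatic if the $c^j$ have bounded paths. Indeed, $x_\varepsilon(t)$ then stays in a compact set for small $\varepsilon$, and $\partial_xL$ is uniformly continuous there. In particular, (R) holds under the standing convention of [CCR, §2.1] that all processes are continuous. For unbounded $c^j$ the theorem can fail without (R); see §4.4.

**Equations.** The densities $c^j$ are defined only almost everywhere. So an equation $d\mu=dF$ means that, almost surely, $\mu-F$ is constant for almost every $t$. If $\mu$ is continuous, this is the usual identity at all times.

### Statement

**Theorem 1.** *The advected quantity satisfies*
$$d\alpha=-u\cdot\alpha\,dt-\sum_iH^3_i\cdot\alpha\,dM^{3,i}+\frac12\sum_{i,k}H^3_i\cdot(H^3_k\cdot\alpha)\,d[\![M^{3,i},M^{3,k}]\!].\tag{4}$$
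*Moreover, the following are equivalent.*

- **(a)** *The reference paths are critical: $\delta S=0$ for every deformation.*
- **(b)** *$\delta S=0$ for every constrained variation.*
- **(c)** *The stochastic Euler–Poincaré equation holds:*
$$d\mu=\big(\operatorname{ad}^*_u\mu+\partial_\alpha l\diamond\alpha+K\big)\,dt+\sum_i\operatorname{ad}^*_{H^1_i}q\;dM^{1,i}.\tag{5}$$

Equation (4) with (a)⇔(c) is part (i) of [CCR, Theorem 3.5]. The equivalence (b)⇔(c) is part (ii).

Besides the product rule, we use the continuity of the Itô integral in the following form. For a continuous semimartingale $Y$ starting at $0$, let $\|Y\|$ be $[\![Y,Y]\!]_T^{1/2}$ plus the total variation of its finite-variation part. Convergence in the semimartingale topology means that $\|Y_\varepsilon-Y\|\to0$ in probability, componentwise. It implies $Y_\varepsilon(T)\to Y(T)$ in probability [Ka, Chapter 17]. Since $\|\int y\,dY\|\le\sup|y|\,\|Y\|$, we have:

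> **(I)** If continuous adapted processes $y_\varepsilon$ converge to $y$ uniformly almost surely, and $Y_\varepsilon\to Y$ in the semimartingale topology, then $\int y_\varepsilon\,dY_\varepsilon\to\int y\,dY$ in that topology.

## 3. Proof of Theorem 1

**Step 1. One linear equation.** Let $\gamma^{-1}\circ d\gamma=\circ dX$ with $\gamma(0)=e$, and let $a$ be a vector in any finite-dimensional representation. Put $y=\gamma^{-1}\cdot a$. The product rule applied to $\gamma\cdot y=a$ gives
$$dy=-(\circ dX)\cdot y .\tag{6}$$

For $\gamma=g^3$ this is (4), because the Itô correction is
$$-\frac12\sum_i d[\![H^3_i\cdot\alpha,M^{3,i}]\!]=\frac12\sum_{i,k}H^3_i\cdot(H^3_k\cdot\alpha)\,d[\![M^{3,k},M^{3,i}]\!].$$

For $\gamma=h_\varepsilon$ it reads $\dot y=-\varepsilon\dot v\cdot y$. Gronwall's lemma gives $y=a+O(\varepsilon|a|)$, and one integration then gives
$$h_\varepsilon^{-1}\cdot a=a-\varepsilon\,v\cdot a+O(\varepsilon^2|a|).\tag{7}$$
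This holds pathwise, uniformly in $t$ and $a$.

**Step 2. Every deformation is a constrained variation.** We have $(g^3h_\varepsilon)^{-1}\cdot a_0=h_\varepsilon^{-1}\cdot\alpha$, and the product rule gives
$$(g^jh_\varepsilon)^{-1}\circ d(g^jh_\varepsilon)=h_\varepsilon^{-1}\cdot\big((g^j)^{-1}\circ dg^j\big)+\varepsilon\dot v\,dt .$$
So the vector $z=(u,\alpha,H^1,H^2)$ in $\mathfrak g\oplus U^*\oplus\mathfrak g^{m_1}\oplus\mathfrak g^{m_2}$ is deformed into
$$z_\varepsilon=h_\varepsilon^{-1}\cdot z+\varepsilon(\dot v,0,0,0),\qquad\text{and by (7)}\qquad z'=(\dot v,0,0,0)-v\cdot z .\tag{8}$$
The deformed frames $H^j_\varepsilon$ have finite variation, so the last term of (1) vanishes. Thus
$$(C^j_\varepsilon)_{ik}=c^j_{ik}\nabla_{H^j_{i,\varepsilon}}H^j_{k,\varepsilon},\qquad \beta_\varepsilon=\sum_i\int_0^\cdot H^1_{i,\varepsilon}\,dM^{1,i}.$$
Now (3) follows from (8), by bilinearity of $\nabla$ and by (I).

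**Step 3. The first variation.** For any constrained variation,
$$\frac{S(x_\varepsilon,\beta_\varepsilon)-S(x,\beta)}{\varepsilon}=\int_0^T\frac{L(t,x_\varepsilon)-L(t,x)}{\varepsilon}\,dt+\int_0^T\Big\langle q(t,u_\varepsilon,\alpha_\varepsilon),\,d\,\frac{\beta_\varepsilon-\beta}{\varepsilon}\Big\rangle .\tag{9}$$
By (R) and (I), this converges to $\int_0^T\langle\partial_xL,x'\rangle\,dt+\int_0^T\langle q,d\beta'\rangle$. By (3) and the definitions of $\operatorname{ad}^*$, $\diamond$ and $K$,
$$\langle\partial_xL,x'\rangle=\langle\mu,\dot v\rangle+\langle f,v\rangle,\qquad \langle q,d\beta'\rangle=\sum_i\langle\operatorname{ad}^*_{H^1_i}q,v\rangle\,dM^{1,i}.$$
Let $F(t)$ be the integral over $[0,t]$ of the right side of (5). It is a continuous semimartingale. Since $v$ has finite variation and vanishes at both ends, the product rule for $\langle F,v\rangle$ gives
$$\delta S=\int_0^T\langle\mu,\dot v\rangle\,dt+\int_0^T\langle dF,v\rangle=\int_0^T\langle\mu-F,\dot v\rangle\,dt.\tag{10}$$

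**Step 4. Conclusion.** Statement (c) says that $\mu-F$ is constant in time. Since $\int_0^T\dot v\,dt=0$, formula (10) gives (c)⇒(b). Step 2 gives (b)⇒(a).

Assume (a), and take $v(t)=\sin(n\pi t/T)\,\xi$, with $n\ge1$ and $\xi$ in a basis of $\mathfrak g$. There are countably many such directions. So by (10), outside a single null set, each integrable function $\langle\mu-F,\xi\rangle$ is orthogonal to $\cos(n\pi t/T)$ for all $n\ge1$. By uniqueness of Fourier coefficients it is almost everywhere constant. This is (c). ∎

## 4. Variants and remarks

### 4.1. The right-invariant version

Apply Theorem 1 to the opposite group. Right actions become left actions, and the Lie bracket changes sign. So every bracket in (3), including those in $B^j$, changes sign, and (5) becomes
$$d\mu=\big(-\operatorname{ad}^*_u\mu+\partial_\alpha l\diamond\alpha-K\big)\,dt-\sum_i\operatorname{ad}^*_{H^1_i}q\;dM^{1,i}.$$
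This is [CCR, Theorem 3.11], where the change of sign in $\beta'$ is omitted.

### 4.2. The averaged version

Let $q=0$, and let $l$, $u$, $v$ and the covariations be deterministic. Replace the advected quantity by its expectation.

Localization and Gronwall's lemma in (4) give $\sup_t\mathbb E|\alpha(t)|^2<\infty$. Hence $\mathbb E\alpha$ solves (4) without the $dM$ term. Since $h_\varepsilon$ is deterministic, $\mathbb E\alpha_\varepsilon=h_\varepsilon^{-1}\cdot\mathbb E\alpha$. Steps 2–4 therefore apply unchanged, the test directions of Step 4 being deterministic. This proves [CCR, Theorem 3.9] and, by §4.1, [CCR, Theorem 3.12].

### 4.3. Almost sure derivatives

An almost sure derivative of the action, when it exists, equals the derivative in probability. If $q$ is smooth, as in [CCR], it does exist along each deformation, for a suitable version of the stochastic integrals.

Indeed, by (6), the last term of (9) is $\sum_i\int_0^T y^i_\varepsilon\,dM^{1,i}$, where
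$$y^i_\varepsilon(t)=-\Big\langle q(t,u_\varepsilon,\alpha_\varepsilon),\int_0^t[\dot v,H^1_{i,\varepsilon}]\,ds\Big\rangle .$$
Both $y^i_\varepsilon$ and $\partial_\varepsilon y^i_\varepsilon$ are continuous in $(\varepsilon,t)\in[0,1]\times[0,T]$. Stop the $i$th integral when $\int_0^t\sup_\varepsilon|\partial_\varepsilon y^i_\varepsilon|^2\,d[\![M^{1,i},M^{1,i}]\!]$ reaches $n$. By the Itô isometry, its increment between $\varepsilon$ and $\tilde\varepsilon$ then has second moment at most $n|\varepsilon-\tilde\varepsilon|^2$. Kolmogorov's criterion gives a version continuous on $[0,1]$. Letting $n\to\infty$ gives a version of (9) that converges almost surely.

### 4.4. Condition (R) cannot be omitted

Let $G$ be the affine group of the line, with $\mathfrak g$ spanned by the $2\times2$ matrix units $X=E_{11}$ and $Y=E_{12}$. The connection $\nabla_\xi\eta=\xi\eta$ is torsion-free.

Take $T=2$, $u=0$, $l=q=0$, $m_1=1$, $H^1_1=X$ and $H^2=H^3=0$. Let $M^{1,1}=\int|t-1|^{-1/4}\,dW$ for a Brownian motion $W$, so that its density is $c=|t-1|^{-1/2}$. Let
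$$p=\frac{(rs)^2}{1+(rs)^2}\qquad\text{when } C^1=rX+sY .$$
On the reference path $C^1=cX$, where $p$ and its derivative vanish. So (5) reads $0=0$.

Now take $v=\varphi Y$, with $\varphi=1$ near $t=1$. Then $h_\varepsilon=I+\varepsilon\varphi Y$ and $C^1_\varepsilon=c\,(X+\varepsilon\varphi Y)$. For small $\varepsilon$ this gives $p\ge\frac12$ on $0<|t-1|\le\varepsilon$. The action therefore increases by at least $\varepsilon$, and the paths are not critical.

## 5. Compressible Navier–Stokes and MHD

The same argument proves the infinite-dimensional results [CCR, Theorems 5.5, 5.6, 5.11, 5.12]. In this section a dot is the Euclidean product, and integrals without limits are over $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. We write $\mathcal C^r$ for the $r$ times continuously differentiable fields on $\mathbb T^3$.

**Paths.** Let $W$ be a standard Brownian motion in $\mathbb R^3$. Let $u$ be an adapted vector field, continuous in time with values in $\mathcal C^2$. For $\kappa\ge0$, let $\Phi^\kappa$ be the flow of
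$$d\Phi=u(t,\Phi)\,dt+\sqrt{2\kappa}\,dW .$$
Velocities and frames are now right-trivialized, and $\nabla_\xi\eta=(\xi\cdot\nabla)\eta$.

The first path is $\Phi^\nu$, with frame $H^1_i=\sqrt{2\nu}\,\partial_i$. The second has drift $u$ and frame $H^2_i=\sqrt{2\lambda}\,\partial_i$, and is driven by three copies of one scalar Brownian motion. Thus $c^1_{ik}=\delta_{ik}$ and $c^2_{ik}=1$.

The advected quantities are the push-forwards
$$D=\Phi^0_*D_0,\qquad \mathbf B=\Phi^{\nu_1}_*\mathbf B_0,\qquad b=\Phi^{\nu_2}_*b_0 .$$
Here $D_0$ is a positive density, $\mathbf B_0$ is a closed two-form (identified with a divergence-free field), and $b_0$ is a function. All three are in $\mathcal C^1$.

**Action.** In (2) take $\langle q,\xi\rangle=\int u\cdot\xi$ and
$$l=\int\Big(\tfrac12D|u|^2-D\,E(t,D,b)-\tfrac12|\mathbf B|^2\Big),\qquad p=\frac12\int\Big(\sum_iu\cdot C^1_{ii}+\sum_{i,k}u_i\,(C^2_{ik})_k\Big).$$
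The internal energy $E$ is adapted, and it is jointly continuous together with its first two derivatives in $(D,b)$. The pressure is $P=D^2\partial_DE$.

Directions $v$ are continuously differentiable in time with values in $\mathcal C^3$. A deformation composes every path on the left with the flow $h_\varepsilon$ of $\varepsilon\dot v$, and pushes the frames forward.

**Theorem 2.** *For $a=D,\mathbf B,b$, with $\kappa=0,\nu_1,\nu_2$ respectively, we have, in the sense of distributions,*
$$da=(\kappa\Delta a-\mathcal L_ua)\,dt-\sqrt{2\kappa}\sum_i\partial_ia\,dW^i.\tag{11}$$
*Here $\mathcal L_uD=\operatorname{div}(Du)$, $\mathcal L_u\mathbf B=-\operatorname{curl}(u\times\mathbf B)$ and $\mathcal L_ub=u\cdot\nabla b$. The paths are critical if and only if*
$$D\,(du+u\cdot\nabla u\,dt)=\big(\nu\Delta u+\lambda\nabla\operatorname{div}u-\nabla P+(\operatorname{curl}\mathbf B)\times\mathbf B\big)\,dt-\sqrt{2\nu}\sum_i\partial_iu\,dW^i .\tag{12}$$

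*Proof. Advection.* A standard change of frame (compare [CI]) replaces the Itô–Wentzell computation of [CCR, Proposition 5.1]. Put $\sigma=\sqrt{2\kappa}$. Then $\phi=\Phi^\kappa-\sigma W$ is the ordinary flow of $\hat u=u(t,\cdot+\sigma W)$. So $\hat a=\phi_*a(0)$ satisfies $\partial_t\hat a=-\mathcal L_{\hat u}\hat a$, and $a=\hat a(t,\cdot-\sigma W)$.

The Fourier coefficients are therefore related by $a_n=e^{-\mathrm i\sigma n\cdot W}\hat a_n$ for $n\in\mathbb Z^3$. The scalar product rule gives
$$da_n=-\big(\kappa|n|^2a_n+(\mathcal L_ua)_n\big)\,dt-\mathrm i\sigma a_n\,n\cdot dW,$$
which is (11).

*Variations.* The random map $h_\varepsilon$ is differentiable in time. The Stratonovich chain rule [Ku, §3.3] gives, for each of our paths $g$,
$$d\big(h_\varepsilon(g)\big)=\varepsilon\dot v\big(h_\varepsilon(g)\big)\,dt+(\nabla h_\varepsilon)(g)\circ dg .$$
So, as in (8), all the data are pushed forward by $h_\varepsilon$, and $\varepsilon\dot v$ is added to the velocity. The linear equation of Step 1 now reads
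$$h_\varepsilon(t)_*a=a-\varepsilon\int_0^t\mathcal L_{\dot v(s)}\,h_\varepsilon(s)_*a\,ds$$
for any fixed tensor field $a$.

We have $h_\varepsilon\to\mathrm{id}$ in $\mathcal C^3$, uniformly in time. Hence, for $r=1,2$, the quotient $(h_{\varepsilon*}a-a)/\varepsilon$ converges to $-\mathcal L_va$ in $\mathcal C^{r-1}$. The convergence is uniform in time and for $a$ in compact subsets of $\mathcal C^r$. Using $r=1$ for the fields and $r=2$ for the frames, we get
$$u'=\dot v+u\cdot\nabla v-v\cdot\nabla u,\qquad a'=-\mathcal L_va,\qquad (H^1_i)'=\sqrt{2\nu}\,\partial_iv,$$
$$C^1=C^2=0,\qquad (C^1_{ik})'=2\nu\,\delta_{ik}\,\partial_i\partial_kv,\qquad (C^2_{ik})'=2\lambda\,\partial_i\partial_kv .$$

*First variation.* The derivatives of the three terms of $l$, and of $p$, are respectively
$$\int Du\cdot(\dot v+u\cdot\nabla v),\qquad \int P\operatorname{div}v,\qquad -\int\mathbf B\cdot\operatorname{curl}(v\times\mathbf B),\qquad \int u\cdot(\nu\Delta v+\lambda\nabla\operatorname{div}v).$$
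In the first, the contribution of $D'$ cancels that of $-v\cdot\nabla u$. The second follows from $-(DE)'=\operatorname{div}(DEv)+P\operatorname{div}v$. The difference quotients converge uniformly in time.

By (I), the stochastic term contributes $\sqrt{2\nu}\sum_i\int_0^T\big(\int u\cdot\partial_iv\big)\,dW^i$. Integrating by parts in space, and then in time as in Step 3, gives
$$\delta S=\int_0^T\langle Du-F,\dot v\rangle_{L^2}\,dt .$$
Here $F$ is the continuous $L^2$-valued semimartingale, starting at $0$, whose differential is the right side of (12) minus $\operatorname{div}(Du\otimes u)\,dt$.

Step 4, with $\xi$ ranging over the trigonometric basis, shows that the paths are critical exactly when $d(Du)=dF$. Since $D>0$ and $\partial_tD=-\operatorname{div}(Du)$, this is (12). ∎

Taking $\mathbf B_0=0$ and $E$ independent of $b$ gives [CCR, Theorem 5.5]. The general case is [CCR, Theorem 5.11]. The Lorentz force is misprinted there with the opposite sign; the sign in (12) agrees with their Theorem 5.12.

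Finally, let $q=0$, let $u$, $v$ and $E$ be deterministic, and replace the advected fields by their expectations. The fields $\hat u$ and $u$ have the same $\mathcal C^2$ norm, so $\|a(t)\|_{\mathcal C^1}$ has a deterministic bound. We may therefore take expectations in (11), and expectation commutes with $h_{\varepsilon*}$. The same proof gives (11) and (12) without the $dW$ terms. These are [CCR, Theorems 5.6 and 5.12].
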